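\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Curves with prescribed density degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a scaling factor, all sets of integers that occur as the set of degrees in which a curve over a given number field has infinitely many points. We also determine all extensions of number fields over which this set can lose an element. In particular, there is a curve over $\Q$ with infinitely many points of some degree $d$ that has only finitely many points of degree $d$ over a quintic field.
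\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nice (smooth, projective and geometrically integral) curve over a number field $k$. A basic problem in the arithmetic of curves is to describe the integers $d$ for which $C$ has infinitely many closed points of degree $d$. By Faltings' Theorem, $d=1$ occurs only when $C$ is $\PP^1$ or an elliptic curve of positive rank. The next case has an answer of the same kind.

\begin{thm}[{Harris, Silverman \cite{HS}; see \cite[Theorem 1.2 (1)]{KV}}]\label{thm:HS}
A nice curve of genus at least $2$ over $k$ with infinitely many quadratic points is a double cover, over $k$, of $\PP^1$ or of an elliptic curve of positive rank.
\end{thm}

Other small degrees were studied by Abramovich and Harris \cite{AH}, Debarre and Fahlaoui \cite{DF}, and Kadets and Vogt \cite{KV}. In this paper we consider all degrees at once. We write $\N=\{1,2,\ldots\}$ and $nS=\{ns:s\in S\}$.

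\begin{definition}[\cite{VV,MH}]
The \emph{density degree set} $\delta(C/k)$ consists of all $d\in\N$ such that $C$ has infinitely many closed points of degree $d$. The \emph{potential density degree set} $\wp(C/k)$ is the union of the sets $\delta(C/L)$ over all finite extensions $L/k$. The \emph{L\"uroth semigroup} $\Lambda(C/k)$ is the set of degrees of non-constant functions in $k(C)$. The \emph{index} $\ind(X/k)$ of a variety $X$ is the greatest common divisor of the degrees of its closed points.
\end{definition}

The known general properties of these sets are collected in the next theorem.

\begin{thm}[{Viray, Vogt \cite[Section 3.1, Lemma 4.1.1, Propositions 5.1.1 and 5.2.1]{VV}}]\label{thm:VV}
The set $\Lambda(C/k)$ is closed under addition and is contained in $\delta(C/k)$. The set $\delta(C/k)$ is closed under multiplication by positive integers and contains all sufficiently large multiples of $\ind(C/k)$.
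\end{thm}

This leads to an inverse problem: which subsets of $\N$ are density degree sets? Smith and Vogt \cite{SV} solved it for the smallest elements. Using curves on $E\times\PP^1$, with $E$ an elliptic curve, they showed that $\alpha=\min\delta(C/k)$ and $\gamma=\min\Lambda(C/k)$ can be any integers with $\alpha\leq\gamma\leq2\alpha$. Berg, Fu, Gazaki, Porzio, Rawson and Vogt \cite[Section 2]{BFGPRV} listed the density degree sets in genus $1$ and $2$. Viray and Vogt observed that $\delta(C/k)$ need not be closed under addition and asked whether $\wp(C/k)$ is \cite[Question 7.1.1]{VV}. Galarraga \cite{Gal} answered this with a genus $7$ curve for which $2,3\in\wp(C/\Q)$ and $5\notin\wp(C/\Q)$.

For a set $S\subseteq\N$, let
\[S^+:=\{b_1s_1+\cdots+b_rs_r:\ r\geq1,\ s_i\in S,\ b_i\in\N,\ b_i\geq2\}.\]
This is the additive semigroup generated by $2S\cup3S$. Our main result solves the inverse problem up to scaling, over every number field.

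\begin{thm}\label{thm:main}
Let $k$ be a number field and let $S\subseteq\N$ be non-empty. There exist a nice curve $C/k$ and an integer $n\geq1$ with $\delta(C/k)=nS$ if and only if $S^+\subseteq S$.
\end{thm}

For example, one can take for $S$ any additive subsemigroup of $\N$. One can also take any subset of an interval $[a,2a)$ together with all integers $\geq2a$. Thus, up to scaling, there is no restriction on the density degrees below twice the smallest one.

The condition has a simple geometric meaning. A point on an elliptic curve does not move in a linear system, but its double and its triple do. The same holds for all but finitely many closed points of a given degree on any curve. Theorem~\ref{thm:main} says that, up to scaling, this accounts for every relation between density degrees. The L\"uroth semigroup can be prescribed at the same time.

\begin{thm}\label{thm:pair}
Let $k$ be a number field and let $\Lambda,S\subseteq\N$ be non-empty. There exist a nice curve $C/k$ and an integer $n\geq1$ with
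\[\Lambda(C/k)=n\Lambda\quad\text{and}\quad\delta(C/k)=nS\]
if and only if $\Lambda$ is closed under addition and $S^+\subseteq\Lambda\subseteq S$. If these conditions hold and $\gcd S=1$, one can also arrange that $\wp(C/k)\cap n\N=nS$.
\end{thm}

Our second problem is the behaviour of $\delta(C/k)$ under a finite extension $k'/k$. The set $\delta(C/k')$ can be larger than $\delta(C/k)$. It is less clear whether a degree can be lost, since closed points may split over $k'$. In \cite[Section 2.2]{BFGPRV} the inclusion $\delta(C/k)\subseteq\delta(C/k')$ is proved for curves of genus at most $9$, and this is the source of the genus restriction in the lower bound given there for products of curves. As far as we know, no curve violating the inclusion was known. We determine exactly the extensions for which one exists.

\begin{thm}\label{thm:base}
Let $k'/k$ be an extension of number fields of degree $m$, and let $G\subseteq S_m$ be the Galois group of its normal closure. The following are equivalent.
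\begin{enumerate}[(1)]
\item $\delta(C/k)\subseteq\delta(C/k')$ for every nice curve $C/k$.
\item For every intransitive subgroup of $G$, with orbits of lengths $m_1,\ldots,m_r$, we have $m\in\{m_1,\ldots,m_r\}^+$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:base}
The inclusion $\delta(C/k)\subseteq\delta(C/k')$ holds for all $C$ if $k'/k$ is Galois or if $m\in\{1,2,3,4,6\}$. If $m\notin\{1,2,3,4,6\}$ and $G$ is $A_m$ or $S_m$, then it fails for some nice curve $C/k$.
\end{cor}

For instance, the inclusion fails for $k=\Q$ and $k'=\Q[x]/(x^5-x-1)$. The same construction describes how the density degree sets over different fields are related. We need one more definition to state this.

\begin{definition}\label{def:block}
A \emph{block} is a pair $(F,u)$, where $F/k$ is a finite extension and $u\in\N$. For a finite extension $L/k$, write $F\otimes_kL=\prod_iF_i$ as a product of fields and let $T_L(F,u)$ be the set of the integers $u[F_i:L]$.
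\end{definition}

\begin{thm}\label{thm:system}
Let $K/k$ be a finite Galois extension, and let a non-empty set $S_L\subseteq\N$ be given for every intermediate field $L$. The following are equivalent.
\begin{enumerate}[(1)]
\item For every $B\in\N$ there are a nice curve $C/k$ and an integer $n\geq1$ such that
\[\delta(C/L)\cap[1,Bn]=nS_L\cap[1,Bn]\quad\text{for all intermediate fields }L.\]
\item For every $L$ we have $S_L^+\subseteq S_L$, and every $s\in S_L$ lies in $T_L(F,u)$ for some block $(F,u)$ with $F\subseteq K$ and $T_{L'}(F,u)\subseteq S_{L'}$ for all intermediate fields $L'$.
\end{enumerate}
\end{thm}

\begin{remark}
The factor $n$ cannot be removed from Theorem~\ref{thm:main}. The set $S=\N\setminus\{1,5,7,11\}$ satisfies $S^+\subseteq S$, but it is not a density degree set (Corollary~\ref{cor:scale}). We do not determine which values of $n$ work for a given $S$.
\end{remark}

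The paper is organized as follows.
\begin{itemize}
\item In Section~\ref{sec:prelim} we prove that the conditions in Theorem~\ref{thm:pair} are necessary, and we collect facts on elliptic curves and on products of curves.
\item In Section~\ref{sec:extension} we show that functions and infinite families of points of low degree on a sufficiently ample divisor come from the ambient variety, up to a bounded error in the degree.
\item In Section~\ref{sec:index} we construct ample divisors of large index. On these the error has to vanish.
\item In Section~\ref{sec:tower} we prove Theorems~\ref{thm:main} and~\ref{thm:pair} with a tower of curves, adding one density degree at each step.
\item In Section~\ref{sec:base} we prove Theorems~\ref{thm:base} and~\ref{thm:system} using curves on Weil restrictions of elliptic curves.
\item In Section~\ref{sec:scale} we show that scaling is needed and discuss what remains open.
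\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $L$ denotes a finite extension of $k$ inside an algebraic closure $\kb$. A prime divisor on $X_L$ is assumed to be integral over $L$, but not over $\kb$. Intersection numbers are computed over $\kb$. We write $(\varphi)_0$ and $(\varphi)_\infty$ for the divisors of zeros and of poles of a function $\varphi$. Since $L$ is infinite, a base point free line bundle on a curve $C_L$ has two sections without common zeros. Its degree therefore lies in $\Lambda(C/L)\cup\{0\}$.

\subsection{Flexible divisors}

\begin{thm}[{Faltings \cite{Faltings}}]\label{thm:faltings}
Let $W$ be a closed subvariety of an abelian variety over $L$. Then $W(L)$ is a finite union of sets $w+A(L)$, where $w\in W(L)$ and $A$ is an abelian subvariety with $w+A\subseteq W$.
\end{thm}

\begin{definition}
A prime divisor $D$ on a nice variety $X/L$ is \emph{flexible} if both $2D$ and $3D$ are polar divisors of functions in $L(X)$.
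\end{definition}

The next lemma is a form of the argument of Abramovich and Harris \cite{AH} and Frey \cite{Frey}. See also \cite[Theorem 4.2]{BELOV} and \cite[Section 5.2]{VV}.

\begin{lem}\label{lem:flexible}
Let $C/L$ be a nice curve and let $d\in\N$. All but finitely many closed points of degree $d$ on $C$ are flexible.
\end{lem}

\begin{proof}
Let $x$ be a closed point of degree $d$. If $h^0(x)\geq2$, then $x=(\varphi)_\infty$ for some function $\varphi$, and we can take $\varphi^2$ and $\varphi^3$.

The points with $h^0(x)=1$ inject into $W_d(L)$, where $W_d\subseteq\Pic^d_C$ is the variety of effective classes. By Theorem~\ref{thm:faltings}, all but finitely many of them satisfy $[x]+A\subseteq W_d$ for an abelian subvariety $A\subseteq\Pic^0_C$ with $A(L)$ infinite. Choose $a\in A(L)$ of infinite order. After replacing $a$ by a multiple, we may assume that it is the class of a divisor over $L$. For every integer $j\neq0$, the class $[x]+ja$ then contains an effective divisor $D_j$ over $L$. It has degree $d$ and differs from $x$, so its support does not contain $x$. The relations
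\[2x\sim D_1+D_{-1},\qquad 3x\sim2D_1+D_{-2}\]
show that $x$ is flexible.
\end{proof}

\begin{cor}\label{cor:necessary}
For every nice curve $C/L$ we have $\delta(C/L)^+\subseteq\Lambda(C/L)\subseteq\delta(C/L)$.
\end{cor}

\begin{proof}
If $d\in\delta(C/L)$, then $2d,3d\in\Lambda(C/L)$ by Lemma~\ref{lem:flexible}. The rest is Theorem~\ref{thm:VV}.
\end{proof}

\subsection{Elliptic curves}

We need a standard form of Hilbert's Irreducibility Theorem over an elliptic curve; compare \cite[Section 3.3]{VV}.

\begin{lem}\label{lem:hilbert}
Let $f:C\to E$ be a non-constant morphism from a nice curve to an elliptic curve over $L$. Suppose that $f$ is surjective on geometric fundamental groups. Then for all but finitely many $y\in E(L)$, the fiber $f^{-1}(y)$ is a closed point of degree $\deg f$.
\end{lem}

\begin{proof}
Let $Z$ be the normalization of $E$ in the Galois closure of $L(C)/L(E)$. Let $G$ be the Galois group and write $C=Z/G_1$. Suppose that $y\in E(L)$ is not a branch point and has a reducible fiber. Then a decomposition group $U$ at $y$ is intransitive on $G/G_1$, and $y$ lifts to an $L$-point of $Z/U$.

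If there are infinitely many such $y$, then $Z/U$ has infinitely many $L$-points for some intransitive $U$. This curve is geometrically integral, and it has genus $1$ by Faltings' Theorem. Hence it is \'etale over $E$, so $U$ contains the normal subgroup $I$ generated by the inertia groups. In particular $IG_1\neq G$. Thus $f$ factors through the non-trivial \'etale cover $Z/IG_1\to E$, which is geometrically connected because $C$ is. This contradicts the hypothesis.
\end{proof}

We will check the hypothesis with the Lefschetz theorem: a smooth ample divisor on a nice variety of dimension at least $2$ is geometrically connected, and its inclusion is surjective on geometric fundamental groups.

\begin{lem}\label{lem:elliptic}
Let $F/k$ be a finite extension and let $A$ be an abelian variety over $\kb$. There is an elliptic curve $E/F$ of positive rank with the following property. The curves $E^\sigma$, where $\sigma$ runs over the $k$-embeddings $F\to\kb$, are pairwise non-isogenous over $\kb$, and none of them is an isogeny factor of $A$.
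\end{lem}

\begin{proof}
Consider the family
\[E_a:y^2=x^3+x^2+a^2,\qquad j(E_a)=\frac{-256}{a^2(4+27a^2)}.\]
The point $P=(0,a)$ satisfies $2P=(-1,-a)$ and $x(4P)=1+1/(4a^2)$. It has infinite order for $a=1$ by the Nagell--Lutz theorem. By the specialization theorem \cite[Theorem C.20.3]{Silverman}, it has infinite order for all but finitely many $a\in F$.

Choose a prime $\fp\nmid62$ of $k$ that splits completely in $F$ and above which $A$ has good reduction. Choose $a\in\OO_F$ congruent to $0$ modulo one prime $\fP\mid\fp$ and to $1$ modulo the other primes above $\fp$, such that $E=E_a$ is an elliptic curve of positive rank. Given $\sigma$, let $v$ be a place of $\kb$ above $\sigma(\fP)$. Since $\fp$ splits completely, distinct embeddings pull $v$ back to distinct primes of $F$. Hence $j(E^\sigma)$ is not integral at $v$, while $j(E^\tau)$ is integral at $v$ for $\tau\neq\sigma$. The lemma follows, because potentially good reduction passes to isogeny factors.
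\end{proof}

\subsection{Products of curves}\label{sec:products}

Let $Y_1,\ldots,Y_r$ be nice curves over $\kb$, no two of whose Jacobians have a common isogeny factor. Then every line bundle on $\prod Y_i$ has the form $M_1\boxtimes\cdots\boxtimes M_r$, and its space of sections is $\bigotimes H^0(Y_i,M_i)$. If this space is non-zero and $y$ is a base point of $M_i$, then the fiber over $y$ of the $i$-th projection is a fixed component of the linear system.

The decomposition also holds over $L$ for a product $C\times Y$ of two such curves defined over $L$, provided that there is a point $y_0\in Y(L)$. Indeed, let $M$ be the restriction of a line bundle $\mathcal L$ to $C\times y_0$. Then $\mathcal L\otimes M^{-1}$ is trivial on all geometric fibers over $Y$, so it is the pullback of its direct image on $Y$.

\section{Extending functions from an ample divisor}\label{sec:extension}

In this section $X/k$ is a nice variety of dimension $\nu\geq2$ and $H$ is an ample line bundle on $X$. The degree of an $i$-dimensional cycle $Z$ is $\deg Z=Z\cdot H^i$. The degree of a function on $X$, or on a smooth divisor of $X$, is the degree of its polar divisor. For curves this agrees with the usual notion.

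\begin{thm}[{Bogomolov's inequality; see \cite[Theorem 7.3.1]{HL}}]\label{thm:bogomolov}
If a torsion-free sheaf $\mathcal F$ of rank $2$ on $X_{\kb}$ is slope semistable with respect to $H$, then $(4c_2(\mathcal F)-c_1(\mathcal F)^2)\cdot H^{\nu-2}\geq0$.
\end{thm}

The use of this inequality to extend pencils is due to Reider \cite{Reider} and Lazarsfeld \cite{Laz} for surfaces, and to Paoletti \cite{Paoletti} in higher dimension. Smith and Vogt \cite{SV} applied it to points of low degree. We give the argument in the form that we need, which keeps track of the exact degree and of the field of definition.

\begin{prop}\label{prop:functions}
Let $B,t\in\N$ with $t>4B^2$, and let $V\in|tH|$ be a nice divisor over $k$. Every non-constant $\varphi\in L(V)$ with $\deg\varphi\leq Bt$ is the restriction of a function $\Phi\in L(X)$ such that
\[\deg\Phi=\lceil\deg\varphi/t\rceil\quad\text{and}\quad(\Phi)_\infty|_V=(\varphi)_\infty+Z,\]
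where $Z$ is an effective divisor on $V_L$ with $\deg Z\leq B^2$.
\end{prop}

\begin{proof}
We first work over $\kb$. Put $P=(\varphi)_\infty$, $e=\deg P$ and $h=H^\nu$. Let $\mathcal F$ be the kernel of
\[\OO_X^{\oplus2}\to\OO_V(P),\qquad(u_0,u_1)\mapsto u_1-\varphi u_0.\]
This map is surjective outside a subset of codimension at least $3$ in $X$. Hence, numerically, $c_1(\mathcal F)=-tH$ and $c_2(\mathcal F)=P$. Since $4e-t^2h<0$, Theorem~\ref{thm:bogomolov} gives a subsheaf $\mathcal G\subset\mathcal F$ of rank $1$ with $\deg\mathcal G>-th/2$.

The saturation of $\mathcal G$ in $\OO_X^{\oplus2}$ is a line bundle $\OO_X(-M)$. It is embedded by two sections $\sigma_0,\sigma_1$ of $\OO_X(M)$ that have no common zero in codimension $1$. Put $\mu=\deg M$, so that $0\leq\mu<th/2$. If $\sigma_1-\varphi\sigma_0$ were non-zero on $V$, we would have $\mathcal G\subseteq\OO_X(-M-V)$ and $\deg\mathcal G\leq-th$. Therefore $\sigma_1=\varphi\sigma_0$ on $V$. In particular $\sigma_0|_V\neq0$, and $\Phi=\sigma_1/\sigma_0$ restricts to $\varphi$.

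The divisors of $\sigma_0|_V$ and $\sigma_1|_V$ are $P+Z$ and $(\varphi)_0+Z$ for an effective divisor $Z$. The multiplicity of $Z$ at a generic point $\eta$ is the length of $\OO_{V,\eta}/(\sigma_0,\sigma_1)$. This is at most the length of $\OO_{X,\eta}/(\sigma_0,\sigma_1)$, which is the intersection multiplicity of the divisors of $\sigma_0$ and $\sigma_1$ at $\eta$. Together with the Hodge index theorem, this gives
\[\deg Z\leq M^2\cdot H^{\nu-2}\leq\mu^2/h.\]
It follows that $t\mu=e+\deg Z\leq e+t\mu/2$, so $\mu\leq2B$ and $\deg Z\leq4B^2<t$. Hence $\mu=\lceil e/t\rceil\leq B$, and then $\deg Z\leq B^2$.

It remains to see that $\Phi$ is defined over $L$. Let $\Phi'$ be a conjugate of $\Phi$ under $\Gal(\kb/L)$. The function $\Phi-\Phi'$ has degree at most $2B$. It vanishes along $V$, which has degree $th>2B$. Thus $\Phi=\Phi'$.
\end{proof}

Applying this to $2D$ and to $3D$, we can extend a flexible divisor $D$ itself.

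\begin{prop}\label{prop:divisors}
Let $a,B,t\in\N$ be such that $aH$ is very ample and $t>36a^\nu B^2$. Let $V\in|tH|$ be a nice divisor over $k$. If $V_L$ has a flexible prime divisor of degree $d\leq Bt$, then $X_L$ has a flexible prime divisor of degree $\lceil d/t\rceil$.
\end{prop}

\begin{proof}
Let $D$ be the given divisor. We apply Proposition~\ref{prop:functions} with $3B$ in place of $B$. For $j=2,3$ we get the polar divisor $Q_j$ of a function in $L(X)$, with
\[Q_j|_V=jD+Z_j,\qquad\deg Q_j\leq3B,\qquad Z_j\geq0,\qquad\deg Z_j\leq9B^2.\]
Since $2d+\deg Z_2=t\deg Q_2\geq t$, we have $d>9a^\nu B^2$. In particular, $D$ does not occur in $Z_2$ or $Z_3$.

Let $\Gamma$ be a prime divisor on $X_L$ that occurs in $Q_j$. Then $\Gamma|_V\leq jD+Z_j$ and $\deg(\Gamma|_V)\geq t>\deg Z_j$, so $\Gamma$ contains $D$. Suppose that two distinct prime divisors $\Gamma,\Gamma'$ occur in $Q_2+Q_3$. Then $D$ is a component of $\Gamma\cap\Gamma'$. B\'ezout's inequality in the embedding by $|aH|$ gives $a^{\nu-2}d\leq(3Ba^{\nu-1})^2$, which contradicts $d>9a^\nu B^2$.

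Therefore $Q_2=c_2\Gamma$ and $Q_3=c_3\Gamma$ for a single prime divisor $\Gamma$. If $c$ is the multiplicity of $D$ in $\Gamma|_V$, then $cc_2=2$ and $cc_3=3$. So $c=1$, $Q_2=2\Gamma$ and $Q_3=3\Gamma$, which means that $\Gamma$ is flexible. Finally, $t\deg\Gamma=d+\frac12\deg Z_2$ and $\deg Z_2<t$, so $\deg\Gamma=\lceil d/t\rceil$.
\end{proof}

\section{Ample divisors of large index}\label{sec:index}

The rounding in Propositions~\ref{prop:functions} and~\ref{prop:divisors} has no effect on degrees divisible by $t$. We force this divisibility by prescribing the reduction of $V$ at one prime. This way of controlling degrees is classical; see Creutz and Viray \cite{CV} for a general study of the relation between degrees of points and special fibers.

\begin{lem}\label{lem:reduction}
Let $X/k$ be a nice variety of dimension at least $2$, let $\mathcal L$ be a very ample line bundle on $X$, and let $\fp$ be a prime of $k$. Suppose that $\mathcal L$ and a section $s_0$ of $\mathcal L$ extend to a flat projective model $\mathcal X$ of $X$ over the local ring at $\fp$. Suppose also that every closed point of the special fiber at which $s_0$ vanishes has degree divisible by $t$. Then there is a nice divisor $V\in|\mathcal L|$ with $t\mid\ind(V/k)$.
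\end{lem}

\begin{proof}
The set $s_0+\fp H^0(\mathcal X,\mathcal L)$ is Zariski dense in $H^0(X,\mathcal L)$. By Bertini's theorem it contains a section whose divisor $V$ is smooth, hence nice. Let $x$ be a closed point of $V$ and let $\fP$ be a prime of $k(x)$ above $\fp$. The reduction of $x$ modulo $\fP$ is a zero of $s_0$, so $t$ divides the residue degree $f(\fP/\fp)$. Therefore $t$ divides $[k(x):k]=\sum_{\fP}e(\fP/\fp)f(\fP/\fp)$.
\end{proof}

\begin{prop}\label{prop:index}
Let $X/k$ be a nice variety of dimension at least $2$ with an ample line bundle $H$. In each of the following cases there is a nice divisor $V\in|tH|$ with $t\mid\ind(V/k)$.
\begin{enumerate}[(1)]
\item $X=C\times Y$ is a product of two curves, $H=M\boxtimes N$, and $t$ is sufficiently large.
\item $H$ is very ample and $t>\dim X$ is a prime.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $t\geq2$ so large that $M^{t}$ and $N^{t}$ are very ample, and let $\alpha,\beta$ be their degrees. The geometric monodromy group of the hyperplane sections of a curve is the full symmetric group \cite[p.~111]{ACGH}. We apply Hilbert's Irreducibility Theorem on $|M^t|\times|N^t|$. It gives sections $\sigma,\tau$ over $k$ whose divisors are reduced and have joint Galois group $S_\alpha\times S_\beta$.

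By Chebotarev's theorem, there are infinitely many primes $\fp$ at which Frobenius acts as an $\alpha$-cycle on the first divisor and as a $\beta$-cycle on the second. For almost all of them, the two divisors reduce to closed points of degrees $\alpha$ and $\beta$ on smooth models of $C$ and $Y$. Both degrees are divisible by $t$, so Lemma~\ref{lem:reduction} applies to $s_0=\sigma\boxtimes\tau$.

(2) Let $F/k$ be a cyclic extension of degree $t$. As $\ell$ runs over $H^0(X_F,H)$, the tuples $(\ell_1,\ldots,\ell_t)$ of its conjugates are Zariski dense in $H^0(X_{\kb},H)^t$. Since $t>\dim X$, we can choose $\ell$ so that its conjugates have no common zero. Put $s_0=\ell_1\cdots\ell_t$.

Choose a prime $\fp$, inert in $F$, at which these data extend to a smooth model and the reductions of the $\ell_i$ still have no common zero. Frobenius permutes these reductions cyclically. So a point of degree prime to $t$ at which one of them vanishes would be a zero of all of them. Hence Lemma~\ref{lem:reduction} applies again.
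\end{proof}

\section{Curves with a prescribed density degree set}\label{sec:tower}

Let $\Lambda\subseteq\N$ be closed under addition, and let $S^+\subseteq\Lambda\subseteq S$ with $\gcd S=1$. Since $2s,3s\in\Lambda$ for all $s\in S$, we have $\gcd\Lambda=1$. We can therefore fix $B\in\N$ such that $\Lambda$ contains all integers greater than $B$.

We will build a tower of curves in which each step creates one element of $S$ and no unwanted degree. The following definition makes the second requirement precise.

\begin{definition}
A nice curve $C/k$ of index $n$ is \emph{adapted} if, for every finite extension $L/k$,
\begin{enumerate}[(a)]
\item $\lceil d/n\rceil\in\Lambda$ for all $d\in\Lambda(C/L)$, and
\item $\lceil\deg x/n\rceil\in S$ for all flexible closed points $x$ of $C_L$.
\end{enumerate}
\end{definition}

The Fermat curve of degree $2B+2$ is adapted. Indeed, it has a rational point, so $n=1$. Its geometric gonality is $2B+1$ by Max Noether's theorem on smooth plane curves. Hence all its non-constant functions and all its flexible points have degree greater than $B$.

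\subsection{Adding one degree}

\begin{prop}\label{prop:step}
Let $C$ be an adapted curve of index $n$ and let $s\in S$. For every sufficiently large $t$ coprime to $n$, there is an adapted curve $C'$ of index $nt$ with morphisms over $k$
\[C'\to C\ \text{ of degree }t,\qquad C'\to Y\ \text{ of degree }nts,\]
both surjective on geometric fundamental groups. Here $Y=\PP^1$ if $s\in\Lambda$, and $Y$ is an elliptic curve of positive rank otherwise.
\end{prop}

\begin{proof}
If $s\notin\Lambda$, we use Lemma~\ref{lem:elliptic} to choose $Y$ so that it is not a geometric isogeny factor of the Jacobian of $C$. An elliptic curve has no function of degree $1$, and $S^+\subseteq\Lambda$. So in both cases
\begin{equation}\label{eq:Y}
s\Lambda(Y/L)\subseteq\Lambda\quad\text{for all }L,\qquad s\N\subseteq S.
\end{equation}

Let $y_0\in Y(k)$ and let $M_0$ be a line bundle of degree $ns$ on $C$, which exists because $C$ has index $n$. Put $X=C\times Y$ and $H=M_0\boxtimes\OO(y_0)$. With respect to $H$ we have
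\begin{equation}\label{eq:degree}
\deg(M\boxtimes N)=\deg M+ns\deg N.
\end{equation}
By Proposition~\ref{prop:index} (1), for large $t$ there is a nice curve $C'\in|tH|$ of index divisible by $t$. Its projections have degrees $t$ and $nts$, and they are surjective on fundamental groups by the Lefschetz theorem. Since $C'$ maps to $C$, its index is also divisible by $n$, hence by $nt$. Pulling back a divisor of degree $n$ from $C$ shows that the index equals $nt$.

We now show that $C'$ is adapted, provided that $t$ is large enough for Propositions~\ref{prop:functions} and~\ref{prop:divisors} to hold with $Bn$ in place of $B$. Conditions (a) and (b) are automatic in degrees $d>Bnt$, so let $d\leq Bnt$. We will use the identity $\lceil d/(nt)\rceil=\lceil\lceil d/t\rceil/n\rceil$.

First, let $Q\neq0$ be an effective divisor on $X_L$ such that $|Q|$ has no geometric fiber of either projection as a fixed component. By Section~\ref{sec:products}, $\OO(Q)=M\boxtimes N$ with $M$ and $N$ base point free line bundles over $L$. Their degrees are not both zero. By \eqref{eq:Y}, \eqref{eq:degree} and condition (a) for $C$,
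\begin{equation}\label{eq:free}
\lceil\deg Q/n\rceil=\lceil\deg M/n\rceil+s\deg N\in\Lambda.
\end{equation}

If $d\in\Lambda(C'/L)$, then Proposition~\ref{prop:functions} gives a function on $X_L$ of degree $\lceil d/t\rceil$. We apply \eqref{eq:free} to its polar divisor and obtain (a).

If $d$ is the degree of a flexible point of $C'_L$, then Proposition~\ref{prop:divisors} gives a flexible prime divisor $\Gamma$ on $X_L$ of degree $\lceil d/t\rceil$. There are three cases.
\begin{itemize}
\item $\Gamma$ dominates both factors. Then $\lceil\deg\Gamma/n\rceil\in\Lambda\subseteq S$ by \eqref{eq:free}.
\item $\Gamma=C\times y$ for a closed point $y$ of $Y_L$. Then $\deg\Gamma/n=s\deg y\in S$ by \eqref{eq:Y}.
\item $\Gamma=x\times Y$ for a closed point $x$ of $C_L$. A function with poles only along $\Gamma$ is constant on the generic fiber of $X_L\to C_L$, so it lies in $L(C)$. Hence $x$ is flexible, and $\lceil\deg\Gamma/n\rceil=\lceil\deg x/n\rceil\in S$ by condition (b) for $C$.
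\end{itemize}
This proves (b).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:pair}}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The conditions on $(\Lambda,S)$ are invariant under scaling. They are therefore necessary by Theorem~\ref{thm:VV} and Corollary~\ref{cor:necessary}.

Suppose that they hold, and assume first that $\gcd S=1$. Let $s_1,\ldots,s_r$ be the elements of $S\cap[1,2B+1]$. They include all elements of $S\setminus\Lambda$. They also include a set of generators of $\Lambda$, since every integer $\geq2B+2$ is a sum of two integers greater than $B$.

Starting from the Fermat curve, we apply Proposition~\ref{prop:step} to $s_1,\ldots,s_r$ in turn. We obtain an adapted curve $C$ of index $n=t_1\cdots t_r$. By composition it has morphisms $f_i:C\to Y_i$ of degree $ns_i$, all surjective on geometric fundamental groups. If $s_i\in\Lambda$, then $Y_i=\PP^1$, and so
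\[n\Lambda\subseteq\Lambda(C/k)\subseteq\delta(C/k).\]
If $s_i\notin\Lambda$, then $ns_i\in\delta(C/k)$ by Lemma~\ref{lem:hilbert}. Thus $nS\subseteq\delta(C/k)$.

On the other hand, conditions (a) and (b) and Lemma~\ref{lem:flexible} give
\[\Lambda(C/k)\cap n\N\subseteq n\Lambda,\qquad\wp(C/k)\cap n\N\subseteq nS.\]
All elements of $\delta(C/k)$ are divisible by the index $n$, so the three equalities in the theorem follow.

Now let $e=\gcd S$ be arbitrary, and apply the construction to $(\Lambda/e,S/e)$. The Fermat curve has index $1$, so we may choose $t_1$ divisible by $e$. Then $n/e$ is an integer, $\Lambda(C/k)=(n/e)\Lambda$ and $\delta(C/k)=(n/e)S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by Corollary~\ref{cor:necessary}. It is sufficient by Theorem~\ref{thm:pair} with $\Lambda=S^+$.
\end{proof}

\section{Extensions of the base field}\label{sec:base}

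We first show that every density degree belongs to a block, in the sense of Definition~\ref{def:block}. We then construct curves with any given finite set of blocks.

\subsection{Splitting of closed points}

\begin{lem}\label{lem:splitting}
Let $K/k$ be a finite Galois extension, let $L$ be an intermediate field, and let $C/k$ be a nice curve. For every $d\in\delta(C/L)$ there is a block $(F,u)$ with $F\subseteq K$ such that $d\in T_L(F,u)$ and $T_{L'}(F,u)\subseteq\delta(C/L')$ for all intermediate fields $L'$.
\end{lem}

\begin{proof}
Let $x$ be a closed point of $C$. Embed $k(x)$ in $\kb$ and put $F=k(x)\cap K$ and $u=[k(x):F]$. Since $K/F$ is Galois, $k(x)$ and $K$ are linearly disjoint over $F$. Each field factor $F_i$ of $F\otimes_kL'$ embeds in $K$ over $F$. Hence
\[k(x)\otimes_kL'=\prod_i k(x)\otimes_FF_i\]
is a product of fields of degrees $u[F_i:L']$ over $L'$. So $T_{L'}(F,u)$ is the set of degrees of the closed points of $C_{L'}$ above $x$.

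The points of degree $d$ on $C_L$ lie above infinitely many points $x$, and for each of these $u\leq d$. Infinitely many of them therefore give the same block $(F,u)$, and this block has the required properties.
\end{proof}

\subsection{Curves on Weil restrictions}

\begin{prop}\label{prop:blocks}
Let $(F_1,u_1),\ldots,(F_r,u_r)$ be blocks, with $r\geq1$, and put $T_L=\bigcup_jT_L(F_j,u_j)$. For every $B\in\N$ there are a nice curve $C/k$ and an integer $n\geq1$ such that, whenever $[L:k]\leq B$,
\[nT_L\subseteq\delta(C/L)\qquad\text{and}\qquad\delta(C/L)\cap[1,Bn]\subseteq n(T_L\cup T_L^+).\]
\end{prop}

\begin{proof}
\emph{The ambient variety.} By repeating a block, we may assume that $\nu=\sum_j[F_j:k]\geq2$. Using Lemma~\ref{lem:elliptic} repeatedly, we choose elliptic curves $E_j/F_j$ of positive rank whose $\nu$ conjugates are pairwise non-isogenous over $\kb$. Let
\[X=\prod_j\Res_{F_j/k}E_j.\]
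Over $\kb$ this is the product of the curves $E_j^\sigma$, indexed by the set $I$ of pairs $i=(j,\sigma)$ with $\sigma:F_j\to\kb$ a $k$-embedding. For $i=(j,\sigma)$, let $p_i$ be the projection to $E_j^\sigma$, let $\Theta_i=p_i^{-1}(0)$, and write $u_i=u_j$.

Put $w=u_1\cdots u_r$, $a_i=3w^2/u_i$ and $H=\sum_{i\in I}a_i\Theta_i$. This divisor is very ample and is defined over $k$. With respect to $H$,
\[\deg\Theta_i=(\nu-1)!\prod_{l\neq i}a_l=n_0u_i,\qquad\text{where}\quad n_0=\frac{(\nu-1)!}{3w^2}\prod_{l\in I}a_l.\]
The number $n_0$ is an integer because $\nu\geq2$.

We claim that every prime divisor $\Gamma$ on $X_L$ satisfies
\begin{equation}\label{eq:prime}
\deg\Gamma\in n_0(T_L\cup T_L^+).
\end{equation}
Over $\kb$, write $\OO(\Gamma)$ as an exterior product of line bundles $M_i$, and let $b_i=\deg M_i\geq0$. Both $b_i$ and $u_i$ are constant on each orbit $O$ of $\Gal(\kb/L)$ on $I$. These orbits correspond to the field factors $F'$ of the algebras $F_j\otimes_kL$, with $|O|=[F':L]$. Hence
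\[\deg\Gamma=n_0\sum_Ob_Ou_O|O|,\qquad u_O|O|\in T_L.\]
If no $b_i$ equals $1$, this lies in $n_0T_L^+$. If $b_i=1$, then $M_i$ has a base point, so $\Gamma_{\kb}$ contains a fiber of $p_i$ by Section~\ref{sec:products}. Since $\Gamma$ is prime, $\Gamma_{\kb}$ is the union of the conjugates of this fiber. So $b_l=0$ for all $l$ outside the orbit of $i$, and $\deg\Gamma\in n_0T_L$. This proves \eqref{eq:prime}.

\emph{The curve.} We choose distinct primes $t_1,\ldots,t_{\nu-1}>B$ and nice varieties
\[X=X_0\supset X_1\supset\cdots\supset X_{\nu-1}=C\]
one after the other, and we put $n_l=n_0t_1\cdots t_l$ and $n=n_{\nu-1}$. Given $X_{l-1}$, take $t_l>\nu$ so large that Proposition~\ref{prop:divisors} holds on $X_{l-1}$ with $Bn_{l-1}$ in place of $B$. By Proposition~\ref{prop:index} (2), we can then take for $X_l$ a member of $|t_lH|$ on $X_{l-1}$ whose index is divisible by $t_l$.

\emph{The second inclusion.} Let $[L:k]\leq B$ and let $d\in\delta(C/L)$ with $d\leq Bn$. Each $t_l$ divides $\ind(C/k)$, which divides $d[L:k]$. As the $t_l$ are distinct primes greater than $B$, their product divides $d$. By Lemma~\ref{lem:flexible}, $C_L$ has a flexible point of degree $d$. Applying Proposition~\ref{prop:divisors} $\nu-1$ times, we get a prime divisor on $X_L$ of degree $d/(t_1\cdots t_{\nu-1})$. Now \eqref{eq:prime} gives $d\in n(T_L\cup T_L^+)$.

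\emph{The first inclusion.} Let $F'$ be a field factor of $F_j\otimes_kL$. We have to show that $nu_j[F':L]\in\delta(C/L)$. The projection $X_{F'}\to(E_j)_{F'}$ restricts to a morphism $f$ on $C_{F'}$ of degree $nu_j$. By the Lefschetz theorem, $f$ is surjective on geometric fundamental groups. By Lemma~\ref{lem:hilbert}, the fiber $D_y=f^{-1}(y)$ is a closed point of $C_{F'}$ for all but finitely many $y$ in the infinite group $E_j(F')$.

Let $\sigma\neq\tau$ be two $L$-embeddings $F'\to\kb$. They differ on $F_j$, so $E_j^\sigma$ and $E_j^\tau$ are not isogenous. The image of $(f^\sigma,f^\tau):C_{\kb}\to E_j^\sigma\times E_j^\tau$ dominates both factors, so it has geometric genus at least $2$. If the conjugates $D_y^\sigma$ and $D_y^\tau$ meet, then this image contains the point $(\sigma y,\tau y)$, which is rational over the normal closure of $F'$. By Faltings' Theorem, this happens for only finitely many $y$.

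For all remaining $y$, the $[F':L]$ conjugates of $D_y$ are pairwise disjoint. Their union is a single orbit of $\Gal(\kb/L)$, of size $nu_j[F':L]$. This gives infinitely many closed points of the required degree.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:base} and Corollary~\ref{cor:base}}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $K$ be the normal closure of $k'/k$. Let $U\subseteq G$ be a subgroup with orbits of lengths $m_1,\ldots,m_r$, and let $F=K^U$. The field factors of $F\otimes_kk'$ have degrees $m_i$ over $F$. Hence for $u\in\N$ and $d=u[F:k]$ we have
\[T_k(F,u)=\{d\},\qquad T_{k'}(F,u)=\{dm_1/m,\ldots,dm_r/m\}.\]
It follows that
\begin{equation}\label{eq:criterion}
d\in T_{k'}(F,u)\cup T_{k'}(F,u)^+\iff r=1\ \text{ or }\ m\in\{m_1,\ldots,m_r\}^+.
\end{equation}

Assume (2), and let $d\in\delta(C/k)$. Lemma~\ref{lem:splitting} gives a block with $F\subseteq K$, $T_k(F,u)=\{d\}$ and $T_{k'}(F,u)\subseteq\delta(C/k')$. By \eqref{eq:criterion} and Corollary~\ref{cor:necessary}, we get $d\in\delta(C/k')$.

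Now assume that (2) fails for the subgroup $U$. Apply Proposition~\ref{prop:blocks} to the single block $(F,1)$ with $F=K^U$ and $B=[K:k]$. The resulting curve satisfies $n[F:k]\in\delta(C/k)$, whereas $n[F:k]\notin\delta(C/k')$ by \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:base}]
An intransitive subgroup satisfies condition (2) as soon as one of its orbit lengths divides $m$. If $k'/k$ is Galois, all orbits have the same length, which then divides $m$. If $m\in\{1,2,3,4,6\}$, the shortest orbit has length at most $m/2$, and every such length divides $m$.

For all other $m$ we have $\#(\mathbb Z/m\mathbb Z)^\times>2$, so there is an integer $a$ coprime to $m$ with $1<a<m-1$. The subgroup $G\cap(S_a\times S_{m-a})$ has two orbits, of lengths $a$ and $m-a$. Neither length divides $m$, and a sum that uses each of them at least twice is at least $2m$. Hence $m\notin\{a,m-a\}^+$.
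\end{proof}

\subsection{Proof of Theorem~\ref{thm:system}}

\begin{proof}
Assume (2). It is enough to prove (1) for $B\geq\max([K:k],\min S_k)$. For every $L$ and every $s\in S_L\cap[1,B]$, choose a block as in (2). For this finite set of blocks, the sets $T_L$ of Proposition~\ref{prop:blocks} satisfy
\[S_L\cap[1,B]\subseteq T_L\qquad\text{and}\qquad T_L\cup T_L^+\subseteq S_L.\]
So the curve given by that proposition is as required in (1).

Assume (1). For $s\in S_L^+$, take $B=s$. Then $ns\in\delta(C/L)^+\subseteq\delta(C/L)$, so $s\in S_L$.

For $s\in S_L$, take $B=s[K:k]$. Lemma~\ref{lem:splitting} gives a block $(F,v)$ with $F\subseteq K$, $ns\in T_L(F,v)$ and $T_{L'}(F,v)\subseteq\delta(C/L')$ for all $L'$. Since $v\leq ns$, all elements of $T_{L'}(F,v)$ are at most $Bn$. Hence $T_{L'}(F,v)\subseteq nS_{L'}$. In particular $T_K(F,v)=\{v\}$ shows that $n$ divides $v$. The block $(F,v/n)$ satisfies the conditions in (2).
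\end{proof}

\section{The scaling factor}\label{sec:scale}

Small density degrees impose relations that disappear after scaling. The following is an example.

\begin{prop}\label{prop:odd}
Let $C/k$ be a nice curve. If $2\in\delta(C/k)$ and $s\in\delta(C/k)$ is odd, then $3s+2\in\Lambda(C/k)$.
\end{prop}

\begin{proof}
We have $3s\in\Lambda(C/k)$ by Corollary~\ref{cor:necessary}, so we may assume that $2\notin\Lambda(C/k)$. Since $C$ has index $1$, its genus is then at least $2$. By Theorem~\ref{thm:HS}, there is a double cover $\pi:C\to E$ of an elliptic curve.

Let $x$ be a flexible point of degree $s$, and let $\varphi_2,\varphi_3$ be functions with polar divisors $2x,3x$. The rank $2$ bundle $\mathcal E=\pi_*\OO(3x)$ has the three independent sections $1,\varphi_2,\varphi_3$. The degree of $\varphi_3$ is odd, so $\varphi_3\notin k(E)$. Hence $1$ and $\varphi_3$ define an injection $\OO_E^{\oplus2}\to\mathcal E$ with torsion cokernel. The induced map $\Hom(\mathcal E,\OO_E)\to k^2$ is injective. If it were surjective, the injection would split and we would have $\mathcal E\cong\OO_E^{\oplus2}$, contradicting $h^0(\mathcal E)\geq3$. By Serre duality, $h^1(C,\OO(3x))=h^1(E,\mathcal E)\leq1$.

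Let $z$ be a quadratic point of $C$. The Riemann--Roch theorem now gives $h^0(3x+z)>h^0(3x)$. So some $\psi\in H^0(C,\OO(3x+z))$ has a pole at $z$. For a suitable $c\in k$, the polar divisor of $\psi+c\varphi_3$ is $3x+z$.
\end{proof}

\begin{cor}\label{cor:scale}
The set $S=\N\setminus\{1,5,7,11\}$ is not the density degree set of a nice curve over any number field. Over every number field, some multiple $nS$ is.
\end{cor}

\begin{proof}
We have $2,3\in S$ and $11\notin S$, so the first claim is Proposition~\ref{prop:odd}. The set $S^+$ is the semigroup generated by $4,6,9$, which equals $S\setminus\{2,3\}$. Thus Theorem~\ref{thm:main} gives the second claim.
\end{proof}

\subsection{Open questions}

For a given $S$ with $S^+\subseteq S$, we do not know whether $nS$ is a density degree set for all sufficiently large $n$. The values of $n$ produced in Section~\ref{sec:tower} have one large factor for each step of the tower, so the construction says nothing about prime values.

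Theorem~\ref{thm:system} prescribes the sets $\delta(C/L)$ only up to an arbitrary bound, whereas Theorem~\ref{thm:pair} prescribes all of $\delta(C/k)$. The reason is that the index of the curve in Proposition~\ref{prop:blocks} is only known to be divisible by $n/n_0$. It would be interesting to know whether every system of cofinite sets that satisfies condition (2) of Theorem~\ref{thm:system} is realized in all degrees, after scaling, by a single curve.

\end{document}
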